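\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\h}{H^1}\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Chebotarev invariant of a linear group]{Bounding the Chebotarev
invariant of a linear group by its dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

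\begin{abstract}
Elements of a finite group $G$ generate it invariably if they still generate it
after each is replaced by an arbitrary conjugate. The mean number of random
elements required for this is the Chebotarev invariant $C(G)$. We prove that
$C(G)$ is bounded by a polynomial in $n$ for all finite completely reducible
linear groups of dimension $n$, uniformly in the field. For primitive groups
over an algebraically closed field we prove that $C(G)\le 2n\log_3n+O(n)$, and
that equality holds for an infinite family. In particular there is no linear
bound, although $3n/2$ well chosen elements always suffice.
\end{abstract}
\maketitle

\section{Introduction}
Elements $g_1,\dots,g_k$ of a finite group $G$ \emph{invariably generate} $G$
if no proper subgroup contains a conjugate of each of them \cite{dixon,kls}.
Draw elements of $G$ uniformly and independently until this happens. The
expected number of draws is the \emph{Chebotarev invariant} $C(G)$. Kowalski and
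Zywina \cite{kz} introduced it to measure how many Frobenius classes are needed
to determine a Galois group.

They conjectured that $C(G)=O(\sqrt{|G|})$. After work of Kantor, Lubotzky and
Shalev \cite{kls}, this was proved by Lucchini \cite{luc}. Lucchini and Tracey
\cite{lt} then obtained the asymptotically sharp bound $(1+o(1))\sqrt{|G|}$, and
in \cite{lt2} they studied the groups which come close to it.

The groups met in arithmetic are often images of Galois representations, with
small dimension and a field of unbounded size. For these one wants a bound in
terms of the dimension. Such a bound is known for \emph{chosen} generators. A
finite completely reducible group of dimension $n$ is generated by
$\lfloor 3n/2\rfloor$ elements (Kov\'acs and Robinson \cite{kr}), and is even
invariably generated by that many (Tracey \cite{tracey}). For random elements,
Anzanello, Lucchini and Tracey \cite{alt} showed that $C(S)$ is bounded for
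nonabelian simple groups $S$, and treated their direct products; see also
\cite{gm}. Our main result deals with all completely reducible groups.

\begin{thm}\label{main}
Let $F$ be a field, let $n\ge2$, and let $G$ be a finite completely reducible
subgroup of $\GL_n(F)$.
\begin{enumerate}[(i)]
\item There is an absolute constant $c$ such that $C(G)\le n^c$.
\item If $F$ is algebraically closed and $G$ is primitive, then
$$C(G)\le 2n\log_3n+O(n).$$
This is best possible: if $n=3^{2^j}$ with $j\ge1$, and the characteristic of
$F$ is not $3$, then some soluble primitive subgroup of $\GL_n(F)$ has
$C(G)>2(n+1)\log_3n$.
\end{enumerate}
\end{thm}

Here and below, implied constants are absolute, primitive linear groups are
irreducible, and $\log$ with no subscript has base $2$. Complete reducibility
cannot be omitted, since $\AGL_1(q)\le\GL_2(q)$ has Chebotarev invariant at
least $q$. We do not determine the best exponent in Part (i), and we do not know
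whether the bound $O(n\log n)$ holds for imprimitive groups.

\begin{cor}\label{der}
Let $G$ and $c$ be as in Theorem \ref{main} Part (i). In each nontrivial
transitive action of $G$, the proportion of derangements is at least $n^{-c}$.
For each integer $j\ge1$, a sequence of $j\lceil2n^c\rceil$ random elements
invariably generates $G$ with probability at least $1-2^{-j}$.
\end{cor}

By the Chebotarev density theorem, the number of random Frobenius classes needed
to generate the image of a semisimple $n$-dimensional mod $\ell$ Galois
representation is therefore polynomial in $n$, independently of $\ell$.

As in \cite{luc,lt}, an abelian chief factor $V$ is controlled by the proportion
$\alpha(G,V)$ of elements of $G$ which have eigenvalue $1$ on $V$. Garzoni
\cite{gar} gave a sharp lower bound for this proportion in terms of $|V|$.
However, $|V|$ may be exponential in $n$, or not bounded in terms of $n$ at all.
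We use the following estimate instead.

\begin{thm}\label{eig}
Let a finite group $G$ act on a set $\Delta$ of size at most $m$, where $m\ge2$.
If $V$ is a composition factor of the permutation module on $\Delta$ over any
field, then $\alpha(G,V)\ge m^{-O(1)}$.
\end{thm}

In characteristic $0$ this is clear, because a point stabiliser fixes a nonzero
vector of $V$. That argument is unavailable for a modular composition factor. We
replace it by the integrality of higher Frobenius--Schur indicators
(Lemma \ref{fs}). Our proofs depend on the classification of finite simple
groups.

Section 2 describes the structure of completely reducible groups, and
Theorem \ref{eig} is proved in Section 3. In Section 4 we attach a waiting time
to each chief factor and estimate it. The two parts of Theorem \ref{main} are
proved in Sections 5 and 6.

\section{Completely reducible groups}
For a nonabelian simple group $S$, let $\mu(S)$ be the least index of a proper
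subgroup. Let $e$ be the degree of a nontrivial irreducible representation of a
quasisimple cover of $S$ over an algebraically closed field. We use the
following standard facts \cite[Chapter 5]{kl}.
\begin{itemize}
\item $S$ is $2$-generated and $|\Out S|=O(\log|S|)$.
\item If $S=\Alt(N)$ with $N\ge9$, then $e\ge N-2$.
\item If $S$ is of Lie type over $\F_q$, of untwisted rank $\rho$, then
$|S|\le q^{O(\rho^2)}$, $|\Out S|=O(\rho\log q)$ and
$q^\rho\le\mu(S)^{O(1)}$. Moreover $e\ge\max\{2,\rho\}$ in the defining
characteristic, and $q^\rho\le e^{O(1)}$ in every other characteristic.
\end{itemize}
We also use Scott's lemma: a subdirect product of nonabelian simple groups is a
direct product of full diagonal subgroups. A finite group $K$ is
\emph{quasinilpotent} if $K=F^*(K)$. This property passes to normal subgroups,
quotients and subdirect products, and $F^*(G)$ induces inner automorphisms on
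every chief factor of $G$ \cite[X.13]{hb}.

\begin{lemma}\label{out}
Let $\theta$ be a nontrivial irreducible representation of degree $e$ of a
quasisimple group $Q$, over an algebraically closed field. The stabiliser $D$ of
$\theta$ in $\Out Q$ has order $O(e)$, and has an abelian normal subgroup of
index $O(\log e)$.
\end{lemma}
\begin{proof}
Put $S=Q/Z(Q)$. By the facts above, we may assume that $S$ is of Lie type over
$\F_q$, where $q=s^a$ and $s$ is the characteristic of $\theta$. The diagonal
automorphisms form an abelian normal subgroup of $\Out S$ of order at most
$\rho+1$, and they fix $\theta$. In the quotient, the $s$-th power map generates
a cyclic subgroup $\Phi$ of order $a$, $2a$ or $3a$ and of index at most $6$.
Let $f$ be the order of the stabiliser of $\theta$ in $\Phi$.

By Steinberg's theorem, $\theta$ is a tensor product of twisted restricted
modules indexed by $\mathbb Z/a\mathbb Z$, and $\Phi$ shifts the indices. So at
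least $f/3$ of the factors are nontrivial, and
$e\ge\max\{2,\rho\}^{\lceil f/3\rceil}$. This gives $f=O(\log e)$ and
$(\rho+1)f=O(e)$.
\end{proof}

\begin{lemma}\label{roots}
Let $r$ be a prime. If a set of at most $b$ nonzero elements of $\overline\F_r$
is closed under inversion and under Galois conjugation, then each of its members
has order at most $r^{b/2}+1$.
\end{lemma}
\begin{proof}
Let $\lambda\ne\pm1$ be a member, of degree $d$ over $\F_r$. If $\lambda^{-1}$
is conjugate to $\lambda$, then $d$ is even and $\lambda^{r^{d/2}+1}=1$.
Otherwise $2d\le b$.
\end{proof}

We recall the structure of a finite primitive group $P\le\GL_e(F)$, with $F$
algebraically closed; compare \cite[Section 4]{gar}. Every normal subgroup acts
homogeneously, so every abelian normal subgroup lies in the group $Z$ of scalars
in $P$. The group $W=F(P)/Z$ is a direct product of elementary abelian
$r$-groups $W_r$, on which commutation defines invariant alternating forms. The
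radical of a submodule lifts to an abelian normal subgroup. Hence every
submodule of $W_r$ is nondegenerate, and $W_r$ is completely reducible. The
components $Q_1,\dots,Q_t$ of $P$ act homogeneously, with irreducible
constituents of degrees $e_1,\dots,e_t\ge2$. Put
$D_i=N_P(Q_i)/Q_iC_P(Q_i)$. Then Lemma \ref{out} applies to $D_i$, and
\begin{equation}\label{prim}
|W|^{1/2}e_1\cdots e_t\le e,\qquad |D_i|=O(e_i).
\end{equation}

Let $\Lambda_0$ be the disjoint union of the coset spaces of the subgroups
$Q_iC_P(Q_i)$, taking one $Q_i$ from each conjugacy class. Then
$|\Lambda_0|=\sum_i|D_i|=O(e)$. Let $\Lambda(P)$ be the disjoint union of a
point, the set $\Lambda_0$ and the sets $W_r$. The kernel of $P$ on $\Lambda(P)$
is $F^*(P)$. Indeed, $F^*(P)$ acts trivially. Conversely, an element of the
kernel is inner on each $Q_i$, and is inner on $F(P)$ by nondegeneracy. So it
lies in $F^*(P)C_P(F^*(P))=F^*(P)$.

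\begin{prop}\label{struct}
Let $G\le\GL_n(F)$ be finite and completely reducible. There are normal
subgroups $A\le K\le F^*(G)$ of $G$, and $G$-sets $\B$ and $\Omega$ with
$|\B|\le n$ and $|\Omega|=O(n^2)$, with the following properties.
\begin{enumerate}[(i)]
\item $K$ is the kernel of $G$ on $\Omega$, and the elements of prime power
order in $G/K$ have order $O(n)$.
\item $K/A$ has composition length $O(n)$. Each abelian chief factor of $G$ in
$K/A$ is a composition factor of $\F_p\Omega$ for some prime $p$.
\item $A$ is abelian of rank at most $n$ and acts trivially on $\B$. Each chief
factor of $G$ in $A$ is a composition factor of $\F_p\B$ for some prime $p$.
\end{enumerate}
\end{prop}
\begin{proof}
As $G$ has no nontrivial unipotent normal subgroup, we may extend scalars and
semisimplify, and so assume that $F$ is algebraically closed. Write $F^n$ as the
direct sum of a $G$-invariant set $\B$ of subspaces, such that the stabiliser of
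each $B\in\B$ induces a primitive group $P_B$ on $B$. Inducing from orbit
representatives, we obtain a $G$-set $\Omega=\bigsqcup_B\Lambda(P_B)$. Let $K$
be its kernel, and let $A$ consist of the elements which act as a scalar on
every $B$.

The group $K$ fixes each $B$ and induces on it a normal subgroup of $F^*(P_B)$.
So $K$ is quasinilpotent, and has at most $n$ components. Also $F(K)/A$ embeds
equivariantly in $\prod_BF(P_B)/Z(P_B)$, whose $p$-part is a quotient of
$\F_p\Omega$. This proves (ii). The group $A$ embeds in $(F^\times)^{\B}$.
Writing $A[j]$ for its $j$-torsion, each $A[p^{i+1}]/A[p^i]$ embeds in $A[p]$,
and so in $\F_p\B$. This proves (iii).

Let $g\in G$ have prime power order. The order of $gK$ is the length of some
cycle of $g$ on $\Omega$. This length is $jj'$, where $j\le n/\dim B$ is the
length of the cycle through some $B\in\B$, and $j'$ is a cycle length of $g^j$
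on $\Lambda(P_B)$. An element of prime power order in $\Sp_{2a}(r)$ has order at
most $2r^a$: its order is less than $2ar$ if it is unipotent, and otherwise
Lemma \ref{roots} applies. By \eqref{prim} and the bound on $|\Lambda_0|$, we
get $j'=O(\dim B)$. This proves (i).
\end{proof}

\section{Composition factors of permutation modules}
In this section we prove Theorem \ref{eig}. The proportion $\alpha(G,V)$ is
unchanged by extension of scalars. If $U\le G$ and $V_0$ is a nonzero
subquotient of $V$ as a $U$-module, then
\begin{equation}\label{sub}
\alpha(G,V)\ge\alpha(U,V_0)/|G:U|.
\end{equation}
We may therefore work throughout the section over an algebraically closed field
$k$ of characteristic $p>0$. The first lemma is the key to the proof.

\begin{lemma}\label{fs}
If $J$ is a finite group of exponent $e$ and $V\ne0$ is a $kJ$-module, then
$\alpha(J,V)\ge1/(e\dim V)$.
\end{lemma}
\begin{proof}
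Let $\psi(g)$ be the value of the Brauer character of $V$ at the $p'$-part of
$g$. Then $\psi$ is a virtual character of $J$ \cite[\S18.4]{serre}. Hence so is
$g\mapsto\psi(g^j)$, for each $j\ge0$ \cite[\S9.1]{serre}. The algebraic
multiplicity of $1$ as an eigenvalue of $g$ is
$$\nu(g)=\frac1e\sum_{j=0}^{e-1}\psi(g^j).$$
The mean of a virtual character is an integer, so the mean of $\nu$ lies in
$\frac1e\mathbb Z$. It is positive, since $\nu\ge0$ and $\nu(1)>0$. Thus it is
at least $1/e$. It is also at most $\alpha(J,V)\dim V$.
\end{proof}

The exponent of $G$ need not be polynomial in $m$. We shall apply
Lemma \ref{fs} to a subgroup which has small exponent and few double cosets.
Call an irreducible $kG$-module \emph{$m$-small} if it is a composition factor
of $k\Delta$ for some $G$-set $\Delta$ with $|\Delta|\le m$. We may take
$\Delta$ transitive. The property passes to the composition factors of any
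restriction.

\begin{lemma}\label{kernel}
If $V$ is $m$-small for $G$, then it is $m$-small for $G/C_G(V)$.
\end{lemma}
\begin{proof}
We use induction on $|G|$, and assume that $C_G(V)\ne1$. If $C_G(V)$ has a
proper supplement, we restrict to it. Otherwise $C_G(V)$ lies in the Frattini
subgroup, and so contains an elementary abelian normal $r$-subgroup $N\ne1$ of
$G$. It suffices to show that $V$ is $m$-small for $G/N$.

If $r\ne p$, then $V$ is a composition factor of the fixed space of $N$ in
$k\Delta$, which is the permutation module on the $N$-orbits. Suppose that
$r=p$. For an $N$-orbit $\Gamma$, let $N_\Gamma$ be the kernel of $N$ on
$\Gamma$. Conjugation makes $\Delta'=\bigsqcup_\Gamma N/N_\Gamma$ into a
$G/N$-set of size $|\Delta|$. A $p'$-element which stabilises $\Gamma$ acts
affinely on it, and so fixes a point. It therefore has equally many fixed points
on $\Gamma$ and on $N/N_\Gamma$. Thus $k\Delta$ and $k\Delta'$ have the same
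Brauer character, and the same composition factors.
\end{proof}

\begin{lemma}\label{degree}
Let $E$ be a central product of quasisimple groups $Q_i$, with simple quotients
$S_i$. If $E$ is transitive on $\Delta$ and every $Q_i$ acts nontrivially, then
$\prod_i\mu(S_i)\le|\Delta|^2$.
\end{lemma}
\begin{proof}
Let $T$ be the image of a point stabiliser in $\prod_iS_i$. As $Q_i$ is perfect
and normal, $T$ contains no $S_i$. Let $I$ be the set of $i$ for which $T$ does
not project onto $S_i$, and put $T_0=T\cap\prod_{i\notin I}S_i$. Then
$|T:T_0|\le\prod_{i\in I}|S_i|/\mu(S_i)$. Since $T_0$ is normal in $T$, each of
its projections is trivial or surjective. By Scott's lemma, $T_0$ is a product
of diagonal subgroups, each involving at least two factors. So
$|T_0|\le\prod_{i\notin I}|S_i|^{1/2}$, and $T$ has index at least
$\prod_i\mu(S_i)^{1/2}$.
\end{proof}

\begin{lemma}\label{para}
Every simple group $S$ of Lie type has an $\Aut(S)$-invariant conjugacy class
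$\Sigma(S)$ of self-normalising subgroups, such that the exponent of its members
and the number of $S$-orbits on $\Sigma(S)^2$ are at most $\mu(S)^{O(1)}$.
\end{lemma}
\begin{proof}
In bounded rank, take $\Sigma(S)=\{S\}$. So let $S$ be classical, with natural
module of large dimension $N$ over $\F_q$. We regard odd-dimensional orthogonal
groups in characteristic $2$ as symplectic. Put $b=\lfloor\sqrt N\rfloor$, and
let $j$ be maximal with $N-2jb\ge b$. Consider flags of subspaces of dimensions
$$b,\ 2b,\ \dots,\ jb,\ N-jb,\ \dots,\ N-b.$$
If $S$ preserves a form, we require the first $j$ subspaces to be totally
singular and the others to be their perpendicular spaces. The stabilisers of
these flags form an $\Aut(S)$-invariant class of parabolic subgroups.

The successive quotients of such a flag have dimension at most $3b$. So the
exponent of its stabiliser is at most $qN\prod_{i\le3b}(q^i-1)=q^{O(N)}$. By the
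Bruhat decomposition, the orbit of a pair of flags is determined, up to at most
two possibilities, by the dimensions of the intersections of their members.
These dimensions are encoded by a square matrix of size $2j+1=O(\sqrt N)$, with
nonnegative integer entries summing to $N$. There are at most
$2^{N+(2j+1)^2}=2^{O(N)}$ such matrices. Finally, $q^N\le\mu(S)^{O(1)}$.
\end{proof}

Alternating groups need a different argument.

\begin{lemma}\label{alt}
If $Q$ is quasisimple with $Q/Z(Q)=\Alt(N)$, then $\alpha(Q,V)\ge N^{-O(1)}$ for
every nonzero $kQ$-module $V$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Every large integer congruent to $1$ modulo $4$
is a sum of three primes congruent to $3$ modulo $4$ \cite{ayoub}. So
$N=s_1+s_2+s_3+u$ for three such primes and some $0\le u\le3$. The affine groups
$R_i=C_{s_i}\rtimes C_{(s_i-1)/2}$ have odd order. Their direct product, acting
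on disjoint sets of sizes $s_i$, therefore lifts isomorphically to $Q$. Let
$V_1\otimes V_2\otimes V_3$ be a composition factor of $V$ for this group.

If $C_{s_i}$ acts trivially on $V_i$, let $x_i$ generate $C_{s_i}$. Otherwise
$V_i$ is induced from a nontrivial character of $C_{s_i}$, and so is free over
the complement; let $x_i$ generate the complement. In both cases $x_i$ has
eigenvalue $1$ on $V_i$. Hence $x_1x_2x_3$ has eigenvalue $1$ on $V$. As a
permutation it has at most $12$ cycles, so its centraliser in $Q$ has order
$O(N^{12})$. Its conjugacy class gives the required proportion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eig}]
The module $V$ is induced from a primitive module for a subgroup of index at
most $\dim V\le m$. By \eqref{sub} and Lemma \ref{kernel}, we may assume that
$G\le\GL(V)$ is primitive, and that $V$ is a composition factor of $k\Delta$
with $\Delta$ transitive and $|\Delta|\le m$. We use the notation of
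\eqref{prim} for $G$, and put $S_i=Q_i/Z(Q_i)$. The action on $\Delta$ is
faithful, so $Z$ is semiregular. Every $Q_i$ acts nontrivially on an irreducible
$E(G)$-submodule of $V$, and this submodule is $m$-small. By Lemma \ref{degree}
and \eqref{prim},
$$|Z|\le m,\qquad |W|\le m^2,\qquad t\le\log m,\qquad
\prod_i\mu(S_i)\le m^2.$$
We shall repeatedly use Chebyshev's estimate, by which the least common multiple
of the integers up to $O(\log m)$ is $m^{O(1)}$.

\smallskip\noindent\emph{Step 1: large alternating components.}
Number the components so that $Q_1,\dots,Q_u$ are those with $S_i=\Alt(N_i)$ and
$N_i>\max\{8,\log m\}$. Let $M$ be their product and put $C=C_G(M)$. Since
$u\le\log m$, we have $u!\le\prod_{i\le u}N_i\le m^2$, and so
$|G:MC|\le2^uu!\le m^3$. A composition factor of $V$ for
$Q_1\times\dots\times Q_u\times C$ is an outer tensor product. Let $V_0$ be its
last factor. By Lemma \ref{alt} and \eqref{sub},
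\begin{equation}\label{toC}
\alpha(G,V)\ge m^{-O(1)}\alpha(C,V_0).
\end{equation}

\smallskip\noindent\emph{Step 2: the group $B=C/C_C(W)$.}
As $C$ is normal in $G$, the image of $B$ in $\GL(W_r)$ is completely reducible,
of dimension at most $2\log m$. Apply Proposition \ref{struct} to each of these
images. The preimages of the subgroups $K$ intersect in a quasinilpotent normal
subgroup of $B$. So the elements of prime power order in $B/F^*(B)$ have order
$O(\log m)$, and $B/F^*(B)$ has exponent $m^{O(1)}$. The exponent of the
nilpotent group $F(B)$ is the order of one of its elements, and so is at most
$|W|$.

Write $W$ as a direct sum of irreducible $E(B)$-modules. For each summand, apply
Lemma \ref{degree} to the components which act nontrivially on it and to the
orbit of a nonzero vector. It follows that the product of $\mu(Q/Z(Q))$ over the
components $Q$ of $B$ is at most $|W|^2\le m^4$. The alternating components of
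$B$ have degree $O(\log m)$, by the lower bound on their representation degrees.

\smallskip\noindent\emph{Step 3: an action of small rank.}
Let $\Sigma_1$ be the product of the sets $\Sigma(Q/Z(Q))$ over the components
$Q$ of $G$ of Lie type. Define $\Sigma_2$ in the same way for $B$. Then $C$ acts
on $\Sigma=\Sigma_1\times\Sigma_2$ by conjugation. The product of the components
of $G$ of Lie type lies in $C$, is transitive on $\Sigma_1$, and acts trivially
on $\Sigma_2$ because it centralises $W$. Also $E(B)$ is transitive on
$\Sigma_2$. Hence $C$ is transitive on $\Sigma$. The same reasoning for pairs,
with Lemma \ref{para} and the two bounds on products of minimal indices, shows
that $C$ has $m^{O(1)}$ orbits on $\Sigma^2$.

\smallskip\noindent\emph{Step 4: a point stabiliser $J$ has exponent
$m^{O(1)}$.}
We bound the exponent of each factor in the series
$$1\le F(G)\le J\cap F^*(G)\le C_J(W)\le J.$$
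The exponent of $F(G)$ is at most $|Z||W|$. The next factor is a direct product,
over $i>u$, of members of $\Sigma(S_i)$, alternating groups of degree
$O(\log m)$, and sporadic groups. Its exponent is $m^{O(1)}$ by
Lemma \ref{para}. The third factor acts faithfully on $\Lambda_0$. It is thus an
extension of a subgroup of $\prod_iD_i$ by a subgroup of $\Sym(t)$. Here
$\prod_i|D_i|=m^{O(1)}$ by \eqref{prim}, and $t\le\log m$. The last factor is a
subgroup $\overline J$ of $B$. The image of $\overline J\cap F^*(B)$ in
$F^*(B)/F(B)$ is handled exactly as the second factor was, and $F(B)$ and
$B/F^*(B)$ were treated in Step 2.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $X$ be the normal subset of $C$ consisting of the elements with eigenvalue
$1$ on $V_0$. Counting fixed points on $\Sigma$ and using the Cauchy--Schwarz
inequality, we get
$$\alpha(J,V_0)^2=\Big(\frac1{|C|}\sum_{g\in X}\fix_\Sigma(g)\Big)^2
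\le\alpha(C,V_0)\cdot\frac1{|C|}\sum_{g\in C}\fix_\Sigma(g)^2.$$
The last mean is the number of orbits on $\Sigma^2$, which is $m^{O(1)}$. By
Step 4 and Lemma \ref{fs}, $\alpha(J,V_0)\ge m^{-O(1)}$. The theorem now follows
from \eqref{toC}.
\end{proof}

\section{Waiting times for chief factors}
Let $g_1,g_2,\dots$ be independent uniform elements of a finite group $G$. For a
chief factor $X/Y$, let $\tau(X/Y)$ be the least $j$ such that no subgroup $L$
with $Y\le L<G$ and $LX=G$ contains conjugates of all of $g_1,\dots,g_j$. Fix a
chief series. For each proper subgroup $L$, the series has a factor $X/Y$ with
$LX=G\ne LY$. Hence
\begin{equation}\label{max}
C(G)=\E\max_{X/Y}\tau(X/Y).
\end{equation}
In particular, we may bound $C(G)$ by dividing the factors into families and
adding the contributions of the families.

For an abelian chief factor $V$, put $H_V=G/C_G(V)$ and $h_V=\dim\h(G,V)$.
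Dimensions here are taken over $\End_G(V)$. Let $d(G)$ be the minimal number of
generators of $G$, and let $\delta$ be the number of factors of the series which
are $G$-isomorphic to $V$. Evaluating cocycles on generators, and using
inflation and restriction, we get
\begin{equation}\label{h}
h_V\le d(G)\dim V,\qquad h_V\le\delta+\dim\h(H_V,V).
\end{equation}
A linear group is \emph{semiregular} if only its identity has eigenvalue $1$.
The next result is a variant of \cite[Proposition 8]{lt}. We include the proof
because we shall use the argument again.

\begin{prop}\label{ab}
If $V=X/Y$ is abelian, then $\E\tau(V)\le(h_V+2)/\alpha(G,V)$. If moreover $H_V$
is semiregular and $h_V\le1$, then $\E\tau(V)\le|H_V|+1$.
\end{prop}
\begin{proof}
A subgroup $L$ as above is a complement to $V$. So it is the zero set of a
cocycle $\zeta:G\to V$ which maps $X$ onto $V$. If $g$ is conjugate to an
element of $L$, then $\zeta(g)\in[V,g]$. This condition depends only on the line
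spanned by $\zeta$ in $\h(G,V)$.

Condition on all the cosets $Xg_i$. Then the values $\zeta(g_i)$ are independent
and uniform in $V$. Put $q=|\End_G(V)|$. After $j$ elements with eigenvalue $1$
have appeared, a given line survives with probability at most $q^{-j}$. The mean
gap between such elements is $1/\alpha(G,V)$, so
$$\alpha(G,V)\,\E\tau(V)\le\sum_{j\ge0}\min\{1,q^{h_V-j}\}\le h_V+2.$$
In the second situation there is at most one line, and it survives with
probability $|V|^{-j}$. Hence $\E\tau(V)\le|H_V||V|/(|V|-1)\le|H_V|+1$.
\end{proof}

For nonabelian factors we use two results about a nonabelian simple group $S$.
First, $C(S)=O(1)$ \cite[Corollary 3]{alt}. Second, no $\Aut(S)$-orbit on $S$
has more than $\frac{18}{19}|S|$ elements \cite{bors}.

Let $X/Y=S_1\times\dots\times S_k$ be a chief factor with $S_i\cong S$. Let
$G_i$ be the normaliser of $S_i$ in $G$, and let $\pi_i:G_i\to\Aut S_i$ be its
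action. Call a homomorphism $\beta:G_1\to\Aut S_1$ \emph{full} if its image
contains $\Inn S_1$, and then put $o(\beta)=|\beta(G_1):\Inn S_1|$. Two full
homomorphisms with the same kernel differ by an automorphism of $S_1$. Let
$\beta_1,\dots,\beta_u$ be full homomorphisms which are trivial on $X$, one for
each possible kernel. Each kernel is the centraliser of a chief factor of
$G_1/X$ isomorphic to $S$. So $u$ is at most the number of composition factors
of $G_1/X$ isomorphic to $S$.

\begin{prop}\label{nonab}
With this notation, and with $o=o(\pi_1)$,
$$\E\tau(X/Y)=O\Big(ko+(k-1)k^2o^2+ko\sum_{j=1}^uo(\beta_j)\Big).$$
\end{prop}
\begin{proof}
Identify $S_i$ with $\Inn S_i$. We wait until the sample has the following three
properties.
\begin{enumerate}[(a)]
\item The images of the sampled elements of $\pi_1^{-1}(S_1)$ invariably
generate $S_1$.
\item For each $i\ne1$, there is a sampled
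$g\in\pi_1^{-1}(S_1)\cap\pi_i^{-1}(S_i)$ such that no isomorphism $S_1\to S_i$
maps $\pi_1(g)$ to $\pi_i(g)$.
\item For each $j$, there is a sampled $g\in\pi_1^{-1}(S_1)\cap\beta_j^{-1}(S_1)$
such that $\pi_1(g)$ and $\beta_j(g)$ lie in different $\Aut(S_1)$-orbits.
\end{enumerate}
The three subgroups have indices at most $ko$, $(ko)^2$ and $ko\cdot o(\beta_j)$.
Property (a) therefore takes expected time $ko\,C(S)$. The subgroups in (b) and
(c) contain $X$, and in each of their $X$-cosets at least $1/19$ of the elements
are suitable. So the total expected time is as stated.

Suppose that (a), (b) and (c) hold, and that a subgroup $L$ with $Y\le L<G$ and
$LX=G$ contains a conjugate of each sampled element $g$. As $G=XL$, it contains
$g^x$ for some $x\in X$. By (a), $\pi_1(L\cap G_1)$ contains $S_1$.

Assume first that $L\cap X>Y$. Since $L$ permutes the $S_i$ transitively, the
projection of $(L\cap X)/Y$ to $S_1$ is nontrivial. It is normalised by $S_1$,
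so $(L\cap X)/Y$ is a proper subdirect product. By Scott's lemma and
transitivity, its projection to some $S_1\times S_i$ is the graph of an
isomorphism $\phi$. For the element $g$ in (b), the conjugate $g^x\in L$
normalises this graph. Thus $\pi_i(g^x)=\phi(\pi_1(g^x))$, contrary to (b).

Hence $L\cap X=Y$. The formula $\beta(xl)=\pi_1(l)$, for $x\in X$ and
$l\in L\cap G_1$, now defines a full homomorphism which is trivial on $X$. Every
sampled $g\in G_1$ satisfies $\beta(g)=\beta(g^x)=\pi_1(g^x)$ for some $x\in X$.
This contradicts (c).
\end{proof}

\section{Proof of Theorem \ref{main} Part (i)}
We first apply Theorem \ref{eig} to chief factors.

\begin{lemma}\label{chief}
Let $n\ge2$, and let $G$ be a subgroup of $\Sym(n)$ or a finite completely
reducible subgroup of $\GL_n(F)$. Then $\alpha(G,V)\ge n^{-O(1)}$ for every
abelian chief factor $V$ of $G$.
\end{lemma}
\begin{proof}
By Proposition \ref{struct} and Theorem \ref{eig}, it is enough to treat
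$G\le\Sym(n)$. Let $V=X/Y$ be a $p$-group, let $R$ be a Sylow $p$-subgroup of
$X$, and put $U=N_G(R)$. By the Frattini argument, $U$ and $G$ induce the same
group on $V$, and $V\cong R/(R\cap Y)$ is a chief factor of $U$. So, for some
$U$-orbit $\Delta$, it is isomorphic to a chief factor of $U^\Delta$ inside
$R^\Delta$.

Take a maximal chain of $U$-invariant partitions
$\Pi_0=\{\Delta\},\Pi_1,\dots$ of $\Delta$, and let $R_j$ be the kernel of $R$
on $\Pi_j$. The stabiliser in $U$ of $\Gamma\in\Pi_j$ acts primitively on the
parts of $\Pi_{j+1}$ inside $\Gamma$. The image $M_\Gamma$ of $R_j$ in this
primitive group is a normal $p$-subgroup, so it is trivial, or elementary
abelian and regular. Thus $R_j/R_{j+1}$ is a submodule of
$\bigoplus_\Gamma M_\Gamma$. This is a quotient of the permutation module on the
set $\bigsqcup_\Gamma M_\Gamma$, which has size at most $n$. Now apply
Theorem \ref{eig} to $U$.
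\end{proof}

\begin{proof}[Proof of Theorem \ref{main} Part (i)]
Take $A$, $K$, $\B$ and $\Omega$ from Proposition \ref{struct}, and a chief
series through $A$ and $K$. If $K\le U\le G$, then $U/A$ has composition length
at most $O(n)+\log(|\Omega|!)=n^{O(1)}$. In particular $d(G)=n^{O(1)}$, and
there are $n^{O(1)}$ factors above $A$. We consider three families of factors.

\smallskip\noindent\emph{Case 1: abelian factors above $A$.}
Each has dimension $n^{O(1)}$. By \eqref{h}, Lemma \ref{chief} and
Proposition \ref{ab}, each has expected waiting time $n^{O(1)}$.

\smallskip\noindent\emph{Case 2: nonabelian factors.}
Use the notation of Proposition \ref{nonab}. We have $K\le F^*(G)\le G_1$, so
$k$ and $u$ are at most $n^{O(1)}$. It remains to bound $o(\beta)$ for a full
homomorphism $\beta$. If $\beta(K)=1$, then $S$ is a section of $\Sym(\Omega)$,
and $o(\beta)\le|\Out S|=n^{O(1)}$. Otherwise $\beta(K)$ is a nontrivial
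quasinilpotent normal subgroup of an almost simple group, so it equals
$\Inn S_1$. Exactly one component $Q$ of $K$ maps onto it. Then $G_1$ normalises
$Q$, and $\beta$ is equivalent to the action on $Q/Z(Q)$. The group $G_1$
permutes the at most $n$ isomorphism types of absolutely irreducible
constituents of $Q$ on the natural module. Lemma \ref{out} gives
$o(\beta)=O(n^2)$.

\smallskip\noindent\emph{Case 3: factors inside $A$.}
Their number is not bounded in terms of $n$, so we treat them together. For each
prime $p$, they fall into at most $n$ isomorphism types $V$, each of dimension
at most $n$ over $\F_p$. If $p>n$, then $\F_p\B$ is semisimple, so the
stabiliser of some point of $\B$ fixes a nonzero vector of $V$.

Let $\mathcal E$ consist of the point stabilisers of $\B$ and, for each type $V$
with $p\le n$, the set of elements with eigenvalue $1$ on $V$. This family has
at most $n+n^2$ members. Each is a union of cosets of $A$, and has density at
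least $n^{-O(1)}$ by Theorem \ref{eig}. Put $j=nd(G)+n+2$. By Markov's
inequality there is $T=n^{O(1)}$ such that, with probability at least $3/4$,
every member of $\mathcal E$ contains at least $j$ of $g_1,\dots,g_T$.

Condition on cosets $Ag_1,\dots,Ag_T$ for which this holds. For each type $V$,
at least $j$ of the elements have eigenvalue $1$ on $V$. Also
$|\h(G,V)|\le p^{nd(G)}$. The cocycle of a complement to any factor of type $V$
inside $A$ restricts to a homomorphism from $A$ onto $V$. As in the proof of
Proposition \ref{ab}, the probability that some such complement survives is at
most
$$\sum_pn\,p^{nd(G)-j}\le n2^{-n}\sum_pp^{-2}<\frac14.$$
So $T$ draws deal with all the factors inside $A$ with probability at least
$1/2$. Using independent batches, their expected maximal waiting time is at most
$2T$.

\smallskip
Adding the three contributions to \eqref{max} gives $C(G)\le n^{O(1)}$.
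\end{proof}

\begin{proof}[Proof of Corollary \ref{der}]
An invariable generating set contains a derangement for each nontrivial
transitive action. So the reciprocal of the proportion of derangements is at
most $C(G)$. By Markov's inequality, each batch of $\lceil2n^c\rceil$ elements
invariably generates $G$ with probability at least $1/2$.
\end{proof}

\section{Proof of Theorem \ref{main} Part (ii)}
In a primitive group, the main term comes from a single chief factor inside $W$.
We use the following consequence of \cite[Theorem 1.6]{gar}: if $V$ is a finite
vector space and $H\le\GL(V)$ is irreducible and not semiregular, then
\begin{equation}\label{gar}
1/\alpha(H,V)=O(|V|^{1/2}).
\end{equation}
The next lemma deals with the semiregular groups.

\begin{lemma}\label{frob}
Let $r$ be a prime and put $v=r^a$. If $H\le\Sp_{2a}(r)$ is semiregular, then
$|H|\le2v\log_3v+O(v)$.
\end{lemma}
\begin{proof}
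The group $H$ is a Frobenius complement. Its Sylow subgroups are cyclic or
generalised quaternion, and its only possible component is $\SL_2(5)$
\cite[\S18]{passman}. So $F^*(H)=C_0\times R$, where $C_0$ is cyclic of order
prime to $|R|$, and $R$ is trivial, generalised quaternion or $\SL_2(5)$. If $R$
is generalised quaternion of order at least $16$, let $C$ be the cyclic subgroup
of index $2$ in $F^*(H)$. Otherwise put $C=C_0$. Then $C$ is normal in $H$.

Every eigenvalue of a generator $x$ of $C$ has order $|C|$. Hence $H/C_H(C)$
acts freely, by power maps, on the set of these eigenvalues. So
$|H:C_H(C)|\le2a$.

Suppose that $R$ is $Q_8$ or $\SL_2(5)$. Then $|C_H(C):C|=O(1)$. As $R$ acts
faithfully on each eigenspace of $x$, there are at most $a$ distinct
eigenvalues. By Lemma \ref{roots}, $|H|=O(a\sqrt v)=O(v)$.

In the remaining cases, $C_H(C)$ centralises both $C$ and $F^*(H)/C$. So it is
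an extension of the central subgroup $Z(F^*(H))$ by a $2$-group. It is therefore
nilpotent, lies in $F^*(H)$, and equals $C$. By Lemma \ref{roots},
$|H|\le2a(v+1)$, which suffices if $r\ge3$. If $r=2$ and $C\ne1$, then $H$ has
odd order, so no orbit contains both an eigenvalue and its inverse. Thus
$|H|\le a(v+1)$, and $a=\log v\le2\log_3v$.
\end{proof}

\begin{lemma}\label{coh}
Let $V$ be a faithful irreducible $\F_rH$-module with
$\alpha(H,V)\le|V|^{-2/5}$. Then $\h(H,V)$ has bounded dimension over
$\End_H(V)$.
\end{lemma}
\begin{proof}
We may assume that $|V|$ is large and that $\h(H,V)\ne0$. We begin with the
usual reduction to simple groups. We have $O_r(H)=O_{r'}(H)=1$, so
$E=F^*(H)=S_1\times\dots\times S_k$ with each $S_i$ simple. Since $C_V(E)=0$, we
have $\h(E,V)\ne0$. By the K\"unneth formula and Clifford's theorem, exactly one
$S_i$ acts nontrivially on each irreducible $E$-submodule. So
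$V=\bigoplus_i[V,S_i]$, and $H$ permutes the summands transitively. The group
induced on a summand by its stabiliser is irreducible. It contains a nonabelian
simple group, so it is not semiregular. By \eqref{sub} and \eqref{gar},
$1/\alpha(H,V)=O(k|V|^{1/(2k)})$. As $k\le\log|V|$, this forces $k=1$.

Thus $H$ is almost simple, with socle $S$ say. Since
$|H:S|=O(\log|S|)=O(\log^2|V|)$, we have $\alpha(S,V)\le|V|^{-1/3}$. By
Lemma \ref{alt}, $S$ is not alternating. If $S$ is sporadic, or of Lie type in
characteristic other than $r$, then $\log|S|=O((\log\log|V|)^2)$. This
contradicts $\alpha(S,V)\ge1/|S|$. So $S$ is of Lie type, of rank $\rho$ over
$\F_q$ with $q=r^a$. By Steinberg's theorem it has $|S|_r^2$ unipotent elements,
a proportion at least $q^{-O(\rho)}$. They all have eigenvalue $1$, whence
$\dim_{\F_r}V=O(a\rho)$.

Let $V'$ be an irreducible summand of the $H$-module $V\otimes\overline\F_r$,
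and let $V_1$ be an irreducible $S$-submodule of $V'$. Suppose that $V_1$ has
$j$ distinct Galois conjugates and $f$ nontrivial Steinberg factors. The set of
indices of these factors is invariant under a shift by $j$, so $f\ge a/j$. Since
$j\dim V_1\le\dim_{\F_r}V$, we get
$$\max\{2,\rho\}^f\le\dim V_1=O(f\rho).$$
Hence $f$ is bounded and $\dim V_1=O(\rho)$. If $\rho$ is large, then $V_1$ is a
twist of the natural module or of its dual \cite[Proposition 5.4.11]{kl}, and
$\dim\h(S,V_1)\le2$ \cite{jp}. If $\rho$ is bounded, then
$\dim\h(S,V_1)\le2\dim V_1=O(1)$.

Finally, $V'$ embeds in the $H$-module induced from $V_1$, and this module has
no trivial composition factor. So $\h(H,V')$ embeds in $\h(S,V_1)$, by Shapiro's
lemma. Its dimension is that of $\h(H,V)$ over $\End_H(V)$.
\end{proof}

We now construct the extremal groups.

\begin{lemma}\label{example}
Let $a=2^j\ge2$ and $n=3^a$, and let $F$ be algebraically closed of
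characteristic other than $3$. There is a soluble primitive group
$G\le\GL_n(F)$ with $C(G)>2a(n+1)$.
\end{lemma}
\begin{proof}
Let $V=\F_{n^2}$. Choose $\epsilon\ne0$ in $V$ with $\epsilon^n=-\epsilon$, and
$\gamma\in V$ with $\gamma^{n+1}=\epsilon^2$. The form
$\Tr_{\F_{n^2}/\F_3}(\epsilon xy^n)$ is alternating and nondegenerate. It is
preserved by the subgroup $U$ of order $(n+1)/2$ in $\F_{n^2}^\times$, and by
the map $\sigma:x\mapsto\gamma x^3$. The power $\sigma^{2a}$ is multiplication
by $\gamma^{(n^2-1)/2}=\epsilon^{n-1}=-1$. So $\sigma$ has order $4a$, a power
of $2$, while $|U|$ is odd. Thus $H=U\rtimes\langle\sigma\rangle$ is a subgroup
of $\Sp_{2a}(3)$ of order $2a(n+1)$. Its elements of prime order lie in
$U\cup\{-1\}$, so it is semiregular. Every proper subfield of $\F_{n^2}$ lies in
$\F_n$, and $U$ does not, so $H$ is irreducible.

Let $E$ be the extraspecial group of exponent $3$ with $E/Z(E)=V$, and put
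$G=E\rtimes H$. The Weil representation \cite{ger}, reduced modulo the
characteristic if necessary, embeds $G$ in $\GL_n(F)$ with $E$ irreducible.
Suppose that $L<G$ stabilises a summand in a system of imprimitivity. Then
$LE=G$, and $(L\cap E)/Z(E)$ is a proper submodule of $V$. So $|G:L|=n^2>n$,
which is impossible. Hence $G$ is primitive.

In the Frobenius group $G/Z(E)=V\rtimes H$, every element other than a nonzero
translation is conjugate to an element of $H$. Therefore
$C(G)\ge|V||H|/(|V|-1)>|H|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} Part (ii)]
By Lemma \ref{example}, only the upper bound remains. By Part (i), we may assume
that $n$ is large. We use the notation of \eqref{prim} for $G$, and call a
quantity \emph{negligible} if it is at most $(\log n)^{O(1)}$. Since
$$|G:F^*(G)|\le t!\prod_i|D_i|\prod_r|\Sp(W_r)|,$$
we have $\log|G:F^*(G)|=O(\log^2n)$. So the composition length of $G/Z$ is
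negligible. Hence so is $d(G)$, and by \eqref{h} so is $h_V$ for every abelian
chief factor $V$. Take a chief series through $Z$, $F(G)$ and $F^*(G)$.

\smallskip\noindent\emph{Case 1: factors inside $Z$.}
A complement to such a factor is normal of prime index. All these complements
are excluded once the sample generates $G/G'$. By
\cite[Corollary 2]{pomerance}, this takes expected time at most $d(G)+3$.

\smallskip\noindent\emph{Case 2: abelian factors $V$ above $F^*(G)$.}
We claim that $1/\alpha(G,V)$ is negligible. The group $G/F^*(G)$ is a subdirect
product of the groups induced on the $W_r$ and the group $D$ induced on
$\Lambda_0$. So $V$ is a chief factor of one of these. For the former groups,
the claim follows from Lemma \ref{chief}, since $\dim W_r\le2\log n$.

For $D$, use Lemma \ref{out} to choose abelian normal subgroups $A_i$ of $D_i$,
of index $O(\log n)$, compatibly with conjugation by $G$. Define $\Lambda_1$ in
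the same way as $\Lambda_0$, with the preimage of $A_i$ in place of
$Q_iC_G(Q_i)$. Then $|\Lambda_1|=O(\log^2n)$. If $V$ is a chief factor of the
group induced on $\Lambda_1$, then Lemma \ref{chief} applies again. The kernel
of $D$ on $\Lambda_1$ embeds equivariantly in $\prod_iA_i$. Each composition
factor of the $D_i$-module $A_i$ occurs in a regular module for $D_i/A_i$. So
any remaining $V$ is a composition factor of some $\F_p\Lambda_1$, and
Theorem \ref{eig} proves the claim. By Proposition \ref{ab}, this family makes a
negligible contribution.

\smallskip\noindent\emph{Case 3: nonabelian factors.}
If $S$ is a section of $G/F^*(G)$, then $|\Out S|$ is negligible, and so is
every term in Proposition \ref{nonab}. Otherwise the factor corresponds to the
conjugacy class of a component $Q_i$, with $k\le t$ and $o=|D_i|=O(e_i)$. No
$\beta_j$ is then trivial on $F^*(G)$. As in Case 2 of Section 5, each $\beta_j$
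is the action on a component $Q_l$ with $l\ne i$, so $o(\beta_j)=O(e_l)$.
Different $\beta_j$ give different components. By \eqref{prim}, we have
$e_i\le2^{1-t}n$, and $e_ie_l\le2^{2-t}n$ for $i\ne l$. So these factors
contribute
$$O\Big(t\sum_ie_i+t^3\sum_{i\ne l}e_ie_l\Big)=O(t^52^{-t}n)=O(n).$$

\smallskip\noindent\emph{Case 4: factors $V$ inside $W$.}
Each is isomorphic to a nondegenerate submodule of some $W_r$. Write $|V|=v^2$.
The product of the numbers $v$ is at most $n$. By \eqref{gar} and
Lemma \ref{frob}, $1/\alpha(G,V)=O(v\log v)$. By Proposition \ref{ab}, the
factors with $v\le n^{9/10}$ or with $\alpha(G,V)>|V|^{-2/5}$ contribute $o(n)$
in total.

At most one factor $V$ remains. It is not isomorphic to any other factor of the
series. Indeed, the other factors inside $W$ are smaller, and $1/\alpha$ is
negligible for those in Cases 1 and 2. By \eqref{h},
$h_V\le1+\dim\h(H_V,V)$. If $H_V$ is not semiregular, then Lemma \ref{coh},
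\eqref{gar} and Proposition \ref{ab} give $\E\tau(V)=O(n)$. If $H_V$ is
semiregular, then its order is prime to $|V|$, so $h_V\le1$.
Proposition \ref{ab} and Lemma \ref{frob} then give
$$\E\tau(V)\le|H_V|+1\le2n\log_3n+O(n).$$
Adding the four contributions to \eqref{max} completes the proof.
\end{proof}

\end{document}
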